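# Full semiclassical asymptotics at degenerate wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $h^2\Delta+V$ near the minima of $V$, allowing them to be arbitrarily degenerate. There are three results. (1) On a real-analytic surface, every eigenvalue has a complete expansion in rational powers of $h$, without logarithms, however singular the set of minima. (2) This fails in dimension three. We give a polynomial potential whose ground state energy is $h+(1+o(1))(\frac h8\log\frac1h)^{5/3}$, and in higher dimensions we produce logarithms iterated any number of times. (3) In contrast, for analytic $V\ge0$ in every dimension, solutions of the inhomogeneous equation are polyhomogeneous on a suitable manifold-with-corners.

## 1. Introduction

Let $(\Sigma,g)$ be a closed connected Riemannian manifold of dimension $d$, and consider
$$P_h=h^2\Delta+V,$$
where $\Delta\geq0$ and $V$ is smooth, nonconstant, and normalized by $\min V=0$. Write $\lambda_1(h)\le\lambda_2(h)\le\cdots$ for the eigenvalues. The zeros of $V$ are the transition points of $P_h$. Everywhere else the operator is semiclassically elliptic.

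For $d=1$, Sussman [Su] obtained complete asymptotics at a transition point of any finite order $\kappa$. He expressed them through *polyhomogeneity* on a manifold-with-corners: at each boundary face there is a differentiable expansion in terms $\rho^a(\log\rho)^k$, with $k\in\mathbb N$. The PDE problem for $\kappa\ge2$ is raised in [Su, §1.5] and left open.

We take up that problem for $V\ge0$. If the minima are nondegenerate, each $\lambda_k(h)$ has a complete expansion, by the theorem of Simon [Si1] and Helffer–Sjöstrand [HS1]. One might expect this to survive every real-analytic degeneration, since the integral $\int e^{-V/h}$ always has a power-log expansion [Mal]. The answer depends on the dimension.

**Theorem 1.** *Let $d=2$, and let $g$ and $V$ be real-analytic. There is an integer $q\geq1$ such that, for every $k$,*
$$\lambda_k(h)\sim\sum_{j\ge0}a_{k,j}\,h^{j/q}\qquad(h\to0^+).$$

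Nothing is assumed about $V^{-1}(0)$. It may contain cusps, tangent branches and degenerate isolated points. Theorem 4 below is a more precise version, which also covers smooth potentials of finite type and a class of minima in every dimension. These results hold on $\mathbb R^d$ too, provided $\liminf_{|x|\to\infty}V>0$ (Remark 4.4).

Write $\log_n$ for the $n$-fold iterated logarithm.

**Theorem 2.** *For each $n\ge1$ there is a polynomial $V\geq0$ on $\mathbb R^{2n+1}$, vanishing only at the origin and tending to infinity at infinity, for which*
$$\lambda_1(h)=h+(1+o(1))\Big(\frac h8\log_n\frac1h\Big)^{5/3}.\tag{1.1}$$
*For $n=1$ one may take*
$$V(w,x,y)=(1-2x)^2w^2+w^4+(x^2-y^8)^2+y^{20}.\tag{1.2}$$

The function (1.1) is not polyhomogeneous, because its second term does not contain an integer power of $\log h$. Adding squares of further variables gives counterexamples in every dimension $d\ge3$. No class of expansions of bounded logarithmic depth can serve in all dimensions.

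The obstruction is spectral. It is absent for the inhomogeneous equation.

**Theorem 3.** *Let $g$ and $V$ be real-analytic, with $d$ arbitrary. There is a manifold-with-corners $M$ compactifying $\Sigma\times(0,1]_h$, obtained by blow-ups over $h=0$, such that $P_h^{-1}f$ is polyhomogeneous on $M$ for every $f\in C^\infty(\Sigma)$. More precisely,*
$$P_h^{-1}f\in h^{-2}r^2\,C^\infty(M),$$
*where $r$ is the length scale (11.1). Both $h$ and $r$ are monomials in boundary-defining-functions times positive smooth functions.*

Section 2 contains examples and can be skipped. Section 3 states Theorem 4 and outlines its proof, which occupies §§4–9. Theorems 2 and 3 are proved in §10 and §11.

### 1.1. Bibliographic remarks

Each earlier expansion theorem known to us prescribes the form of the degeneracy.

- Martinez–Rouleux [MR] treat isolated minima with a positive definite homogeneous leading term.
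- Helffer–Sjöstrand [HS2] treat transversally nondegenerate submanifolds of minima, including miniwells.
- Morame–Truc [MT] treat certain products $f(x)g(y)$.
- Bony–Popoff [BP] find the leading term at flat minima, mainly for $d=1$.

Our proofs use several established ideas. The basic lower bound is the Fefferman–Phong uncertainty principle [Fe]. The corresponding length scale appears in Shen's estimates for Green's functions [Sh]. The directrix and the curve of maximal contact come from Hironaka's theory of resolution of singularities. The separation of fast and slow variables is the Born–Oppenheimer method [Mar]; see [Gr] for its geometric formulation.

Theorem 2 is built from a one-dimensional operator whose ground state energy is positive but exponentially small. Such operators go back to Herbst–Simon [HeS] and Witten [Wi].

For heat traces of analytic sub-Riemannian Laplacians, Colin de Verdière–Hillairet–Trélat [CHT] obtain power-log expansions and note that iterated logarithms never occur. Theorem 2 shows that individual semiclassical eigenvalues behave differently.

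### 1.2. Concluding remarks

We treat only the classically forbidden sign, $V\geq0$. All expansions are modulo $O(h^\infty)$, so we obtain neither tunneling splittings nor the exponential precision available for ODE. We do not know what class of expansions describes all analytic wells in dimension three.

Throughout, functions are real-valued, and inequalities between operators are meant in the sense of quadratic forms.

## 2. Examples

**Crossing curves of minima.** Suppose the most degenerate zero of $V$ has leading term $x^2y^2$. The operator $\Delta+x^2y^2$ has discrete spectrum [Si2]. The eigenfunctions of $P_h$ concentrate within distance $h^{1/3}$ of that point, and $h^{-4/3}\lambda_k$ has an expansion in powers of $h^{1/3}$.

**A cusp.** Let $V=(x^2-y^3)^2+y^8$ on $\mathbb R^2$. With $x=h^{1/3}X$ and $y=h^{2/9}Y$,
$$h^{-4/3}P_h=-\partial_X^2+(X^2-Y^3)^2-h^{2/9}\partial_Y^2+h^{4/9}Y^8 .$$
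Let $\Lambda(Y)$ be the lowest eigenvalue of the first two terms. It has a unique minimum $Y_0>0$, which is nondegenerate [He]. Our construction gives a complete expansion beginning
$$\lambda_k(h)=h^{4/3}\Big(\Lambda(Y_0)+(2k-1)\sqrt{\Lambda''(Y_0)/2}\;h^{1/9}+\cdots\Big).$$
The eigenfunctions concentrate near $y=Y_0h^{2/9}$, in a window of width $h^{5/18}$ that excludes the minimum of $V$.

**The potential (1.2).** Here is the mechanism, which §10 makes rigorous. The zero-point energy of $w$ is $h(1-2x)$. Together with $(x^2-y^8)^2$, this gives a supersymmetric operator in $x$, whose ground state energy is roughly $h^{4/3}e^{-8y^{12}/3h}$. The slowest variable $y$ must balance this exponential against $y^{20}$. The balance occurs at $y^{12}\approx\frac h8\log\frac1h$.

## 3. A more precise theorem

### 3.1. Allowed minima

Assume that $V$ vanishes to finite order at every point. Let $\kappa$ be the largest order of vanishing, which is even. Let $Z$ be the compact set where it is attained.

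For $p\in Z$, let $V_p$ be the leading form of $V$ at $p$, a homogeneous polynomial of degree $\kappa$ on $T_p\Sigma$. Its *directrix* is
$$E_p=\{v\in T_p\Sigma:\partial_vV_p\equiv0\}.$$

**Hypothesis (H).** Every $p\in Z$ satisfies one of the following.

- (a) $E_p=\{0\}$.
- (b) $E_p$ is a line and $V_p>0$ off $E_p$. Moreover, near $p$, either $g$ and $V$ are analytic, or $V\ge c\operatorname{dist}(\cdot,p)^N$ for some $c,N>0$.

Zeros of lower order are unrestricted. A nonzero, nonnegative form in two variables either satisfies (a) or is a positive multiple of an even power of a linear form. So (H) holds for every analytic potential on a surface. The potential (1.2) has leading form $w^2$, whose directrix is a plane.

### 3.2. Statement of main theorem

**Theorem 4.** *Assume (H). There is an integer $q\geq1$ such that the following hold for every $k$.*

1. *There is an expansion $\lambda_k(h)\sim h^{2\kappa/(\kappa+2)}\sum_{j\ge0}c_{k,j}h^{j/q}$, with $c_{k,0}>0$.*
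2. *Each normalized eigenfunction for $\lambda_k(h)$ lies within $O(h^\infty)$, in $L^2$, of the span of finitely many quasimodes. In the rescaled coordinates of §5 and §7, these are smooth functions of $h^{1/q}\ge0$ with values in Schwartz space.*
3. *If the series of $\lambda_k$ differs from those of its neighbors, it may be differentiated term by term any number of times.*

Theorem 1 is an immediate consequence.

### 3.3. Sketch of proof

The argument has four steps.

1. In §5 we localize to a shrinking cell around each component of $Z$. Each cell has at most one slow direction.
2. In §6 we solve the problem transverse to that direction, to all orders. This gives an effective potential in one variable.
3. In §7 we run a Newton–Puiseux algorithm on the effective potential. It stops after finitely many rescalings, when the slow kinetic energy becomes relevant.
4. In §8 we construct quasimodes at that last scale and show that they account for every eigenvalue.

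## 4. Preliminary estimates

Set
$$\ell=h^{2/(\kappa+2)},\qquad H=\ell^{-\kappa}P_h=\ell^2\Delta+\ell^{-\kappa}V.$$
Write $\mu_k(\Omega)$ for the Dirichlet eigenvalues of $H$ on an open set $\Omega$, and $\mu_k(K)$ for the eigenvalues of an operator $K$.

**Lemma 4.1.** *Given $c_0>0$, there is $c=c(d,\kappa,c_0)>0$ with the following property. Let $v\ge0$ be smooth on a cube $\mathcal Q\subset\mathbb R^d$ of side $s$ and center $z_0$. Put $S=\sum_{|\alpha|\le\kappa}s^{|\alpha|+2}|\partial^\alpha v(z_0)|$. If $S\ge c_0$ and $s^{\kappa+3}\sup|\nabla^{\kappa+1}v|\le cS$, then*
$$\int_{\mathcal Q}|\nabla u|^2+vu^2\ge c\,s^{-2}S^{2/(\kappa+2)}\int_{\mathcal Q}u^2\qquad(u\in H^1(\mathcal Q)).$$

*Proof.* Rescale so that $s=1$. For $c$ small, the $\kappa$-jet of $v$ has size comparable to $S$ at every point of $\mathcal Q$. Divide $\mathcal Q$ into cubes of side $t=1/\lceil S^{1/(\kappa+2)}\rceil$.

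On each small cube, the Taylor polynomial at the center has supremum $\gtrsim St^\kappa$. It therefore has modulus $\gtrsim St^\kappa$ on a fixed proportion of that cube. The Taylor remainder is $O(cSt^{\kappa+1})$. Hence $v\gtrsim St^\kappa\gtrsim t^{-2}$ on a fixed proportion of each small cube. Poincaré's inequality gives the lower bound $ct^{-2}$. ∎

For a polynomial $Q$, put $S_Q=\sum_\alpha|\partial^\alpha Q|$.

**Lemma 4.2.** *Let $Q\ge0$ be a polynomial of degree $\kappa$ on $\mathbb R^n$. Then $\Delta+Q\ge cS_Q^{2/(\kappa+2)}$, where $c$ depends only on $n$, $\kappa$ and a lower bound for $S_Q$. If the top-degree part of $Q$ has trivial directrix, then $\Delta+Q$ has discrete spectrum, its eigenfunctions lie in Schwartz space $\mathcal S$, and*
$$\mathcal S=(\Delta+Q-\mu)\mathcal S\oplus\ker(\Delta+Q-\mu)\qquad(\mu\in\mathbb R).$$

*Proof.* Apply Lemma 4.1 on unit cubes. If the directrix is trivial, the derivatives of $Q$ of order $\kappa-1$ are affine functions whose linear parts span the dual space. So $S_Q\ge c\langle z\rangle$, and the spectrum is discrete.

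Suppose $u$ is in the form domain and $(\Delta+Q-\mu)u=F\in\mathcal S$. For bounded Lipschitz $\omega$,
$$\langle(\Delta+Q-\mu)\omega u,\omega u\rangle=\langle\omega F,\omega u\rangle+\big\||\nabla\omega|u\big\|^2.\tag{4.1}$$
Take $\omega=\min(\langle z\rangle,R)^N$. Since $|\nabla\omega|\le N\omega$ and $S_Q\to\infty$, we get $\|\omega u\|\le C_N(\|\omega F\|+\|u\|)$, uniformly in $R$. Interior elliptic estimates then give $u\in\mathcal S$. The Fredholm alternative finishes the proof. ∎

**Lemma 4.3 (decoupling).** *Let $\Omega'\subset\Omega$ be open and $F$ closed, all depending on $\ell$. Suppose every point of $\Omega$ within distance $w$ of $F$ lies in $\Omega'$. Assume that $\mu_k(\Omega)=O(1)$ and*
$$H\ge\mu_k(\Omega)+\gamma\quad\text{on }H^1_0(\Omega\setminus F),$$
*where $0<\gamma\le1$ and $\ell^2/(\gamma w^2)=O(\ell^c)$ for some $c>0$. Then $\mu_j(\Omega')=\mu_j(\Omega)+O(\ell^\infty)$ for $j\le k$.*

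*Proof.* Let $u_1,\dots,u_k$ be orthonormal eigenfunctions on $\Omega$, with eigenvalues $\mu_1,\dots,\mu_k$. For Lipschitz $\chi$,
$$\langle H\chi u_i,\chi u_j\rangle=\tfrac12(\mu_i+\mu_j)\langle\chi u_i,\chi u_j\rangle+\ell^2\langle|\nabla\chi|^2u_i,u_j\rangle.\tag{4.2}$$
If $\chi$ vanishes near $F$, this gives $\gamma\|\chi u_i\|^2\le\ell^2\||\nabla\chi|u_i\|^2$.

Apply this to $N$ nested cutoffs, functions of $\operatorname{dist}(\cdot,F)$ with gradient $O(N/w)$. The mass of $u_i$ at distance more than $w/2$ from $F$ is then $O(\ell^{cN})$, for every $N$.

Now choose $\chi$ equal to $1$ within distance $w/2$ of $F$ and supported at distance less than $w$. By (4.2) and min–max, $\mu_j(\Omega')\le\mu_j(\Omega)+O(\ell^\infty)$. The reverse inequality is domain monotonicity. ∎

**Remark 4.4.** The same proof shows that, modulo $O(h^\infty)$, the eigenvalues and spectral subspaces depend only on $g$ and $V$ near $V^{-1}(0)$. A potential on $\mathbb R^d$ with $\liminf V>0$ can therefore be transplanted to a torus.

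**Lemma 4.5.** *Let $K=K(\delta)$ and $K_0$ be self-adjoint operators, bounded below and with discrete spectrum. Assume the following.*

- **(L)** *$\liminf_{\delta\to0}\mu_k(K)\ge\mu_k(K_0)$ for every $k$.*
- **(Q)** *For each eigenvalue $\mu$ of $K_0$, of multiplicity $m$, there are a row $u=(u_1,\dots,u_m)$ in the domain of $K$ and a matrix $\mathsf M$ with $Ku=u\mathsf M+O(\delta^\infty)$. The matrix $\mathsf M$ and the Gram matrix $\mathsf G$ of $u$ have asymptotic power series in $\delta$, beginning with $\mu I$ and $I$.*

*Then each $\mu_k(K)$ has an asymptotic power series in $\delta$, beginning with $\mu_k(K_0)$. Suitable linear combinations of the $u_i$ are orthonormal $O(\delta^\infty)$-quasimodes for the corresponding $m$ eigenvalues.*

*Proof.* Replace $u$ by $u\mathsf G^{-1/2}$, so that it is orthonormal. The new matrix $\mathsf M$ is symmetric modulo $O(\delta^\infty)$, and we replace it by its symmetric part.

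It follows that $K$ has at least $m$ eigenvalues within $o(1)$ of $\mu$. Together with (L), this gives $\mu_k(K)\to\mu_k(K_0)$ for all $k$. So exactly $m$ eigenvalues approach $\mu$, and the others stay a fixed distance away.

Consequently $u$ lies within $O(\delta^\infty)$ of their spectral subspace. Projecting $u$ onto that subspace shows that these $m$ eigenvalues equal those of $\mathsf M$, modulo $O(\delta^\infty)$.

Finally, truncate the series of $\mathsf M$ at order $N$. This changes its ordered eigenvalues by $O(\delta^{N+1})$. By Rellich's theorem [Ka, Ch. II], the ordered eigenvalues of the truncation are convergent power series for small $\delta\ge0$. Diagonalizing $\mathsf M$ gives the quasimodes. ∎

## 5. Localization near the zeros of maximal order

Put
$$S=\sum_{j\le\kappa}\ell^{j-\kappa}|\nabla^jV|.$$
Up to constants, $S$ may be computed with partial derivatives in any fixed chart. We have $S\ge c$ everywhere, and $S\ge c/\ell$ outside any fixed neighborhood of $Z$. Lemma 4.1, applied to $v=h^{-2}V$ on cubes of side $\ell$, gives
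$$H\ge cS^{2/(\kappa+2)}.\tag{5.1}$$

### 5.1. Three types of points

Fix $p\in Z$ and a chart around it, analytic if $g$ and $V$ are. For $|\alpha|=\kappa-1$, the differential of $\partial^\alpha V$ at $p$ is the linear form $\partial^\alpha V_p$. These forms span the annihilator of $E_p$.

Choose a basis among them, and let $\Gamma$ be the common zero set of the corresponding functions $\partial^\alpha V$. In case (a), $\Gamma=\{p\}$. In case (b), $\Gamma$ is a curve tangent to $E_p$. Near $p$ we have $Z\subset\Gamma$ and
$$S\ge c\operatorname{dist}(\cdot,\Gamma)/\ell.\tag{5.2}$$

In case (a), we say that $p$ has **type I**. We use normal coordinates $x=\ell X$.

In case (b), use Fermi coordinates $(x,y)\in\mathbb R^{d-1}\times\mathbb R$ along $\Gamma$. Here $y$ is arclength from $p$, and the normal frame is parallel. For $|\alpha|<\kappa$, let $m_\alpha\le\infty$ be the order at $y=0$ of
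$$a_\alpha(y)=\partial_x^\alpha V(0,y).$$
Since $V_p$ does not depend on $y$, we have $m_\alpha>\kappa-|\alpha|$. By (H), there are two possibilities.

- **Type II.** Some $m_\alpha$ is finite. Then $p$ is isolated in $Z$. Put $\sigma=\max_\alpha(\kappa-|\alpha|)/m_\alpha$, a rational number in $(0,1)$.
- **Type III.** All the $a_\alpha$ vanish identically, and the data are analytic. Then $Z=\Gamma$ near $p$. Put $\sigma=0$.

Thus $Z$ consists of finitely many points of types I and II, and finitely many analytic circles of type III. Along a circle, functions of $(x,y)$ are understood as functions on its normal bundle.

### 5.2. The rescaled operator

For types II and III, set
$$x=\ell X,\qquad y=\ell^\sigma Y,\qquad\varepsilon=\ell^{1-\sigma}.$$
Let $\delta$ be a root of $\ell$ such that $\ell^\sigma$ is an integer power of $\delta$. We may later replace $\delta$ by a further root.

Call a smooth function of $(z,\delta)$, defined for $|z|\le c\delta^{-\beta}$, *tempered* if each of its derivatives, including those in $\delta$, is $O(\langle z\rangle^C)$ for some $C$. Bounded variables such as $Y$ are allowed as parameters. An operator with tempered coefficients has a Taylor expansion in $\delta$ when applied to Schwartz functions.

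By the choice of $\sigma$, the function $\ell^{-\kappa}V(\ell X,\ell^\sigma Y)$ is tempered in $X$. Its value $Q(X,Y)\ge0$ at $\delta=0$ is a polynomial in $X$ of degree $\kappa$. Its top-degree part is positive definite, and its coefficients are analytic in $Y$. For type II, they are polynomials in $Y$.

The unit normal to the slices $\{y=\text{const}\}$ has the form $(1+O(|x|))\partial_y+O(|x|^2)\partial_x$, because the normal frame is parallel. Split $|du|^2$ into its parts tangent and normal to the slices. This gives
$$H=H_\perp+\varepsilon^2D^*D.\tag{5.3}$$
The volume form is a constant times $\rho\,dX\,dY$. The operator $H_\perp$ differentiates only in $X$ and is symmetric on each slice for $\rho\,dX$, while $D$ is a vector field. All coefficients are tempered, and at $\delta=0$,
$$\rho=1,\qquad D=\partial_Y,\qquad H_\perp=\Delta_X+Q(X,Y).$$
For type I, $H$ has tempered coefficients and equals $\Delta_X+V_p(X)$ at $\delta=0$.

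Let $\Lambda(Y)$ be the lowest eigenvalue of $\Delta_X+Q(\cdot,Y)$. It is simple. Let $\phi_0(\cdot,Y)$ be the positive normalized eigenfunction. Positive definiteness makes the form domain independent of $Y$, so these operators form an analytic family of type (B) [Ka, Ch. VII]. Hence $\Lambda$ is analytic.

**Lemma 5.1.** *Near a point of type II, $S\ge c|Y|^{1/(\kappa+1)}$ for $|Y|\ge1$. Moreover, $\Lambda(Y)\to\infty$ as $|Y|\to\infty$.*

*Proof.* Take $\alpha$ attaining the maximum in the definition of $\sigma$. Taylor expansion in $x$, from $(x,y)$ to $(0,y)$, gives
$$c|Y|^{m_\alpha}\le\ell^{|\alpha|-\kappa}|a_\alpha(y)|\le C\langle X\rangle^\kappa S\le CS^{\kappa+1}.$$
The last step uses (5.2). This proves the first claim.

Now let $\ell\to0$ with $(X,Y)$ fixed. Each $y$-derivative in $S$ carries a factor $\varepsilon$, so the same lower bound holds for $S_{Q(\cdot,Y)}$. Apply Lemma 4.2. ∎

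### 5.3. The cells

To each component of $Z$ we attach a *cell*. It is $\{|X|<\ell^{-\tau}\}$ for types I and III, and $\{|X|<\ell^{-\tau},\ |Y|<R\}$ for type II. Here $R$ is a large constant, chosen below.

We take $\tau>0$ so small that, uniformly on the cells, the coefficients of the above operators differ from their values at $\delta=0$ by $o(1)$. Temperedness permits this.

**Proposition 5.2.** *For $R$ large, each $\mu_k(\Sigma)$ equals the $k$th Dirichlet eigenvalue of the union of the cells, modulo $O(\ell^\infty)$.*

*Proof.* Fixed test functions in the rescaled coordinates give $\mu_k(\Sigma)=O(1)$.

If there is a point of type II, use the test functions $\chi(X)f_i(Y)$, where the $f_i$ have disjoint supports in $|Y|<1$. Since $\varepsilon\to0$, they give $\limsup\mu_k(\Sigma)\le C_0$, with $C_0$ independent of $k$. By Lemma 5.1, we may choose $R$ so that the right side of (5.1) exceeds $C_0+2$ for $|Y|\ge R/2$, near each such point. We also arrange that all absolute minima of $\Lambda$ lie in $|Y|<R/2$.

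Let $F$ be the union of the closed cells of half the size. By (5.1) and (5.2), $H\ge\mu_k(\Sigma)+1$ off $F$ for small $\ell$. The distance from $F$ to the complement of the cells exceeds $\ell$ by a positive power of $1/\ell$. Apply Lemma 4.3. ∎

## 6. The transverse problem

Fix a cell of type II or III. The variable $Y$ ranges over $[-R,R]$ or over a circle.

**Proposition 6.1.** *There are a smooth function $W(Y,\delta)$ and a function $\phi(X,Y,\delta)$ with the following properties. The function $\phi$ is smooth in $(Y,\delta)$ with values in $\mathcal S(\mathbb R^{d-1})$, is supported in $|X|<\ell^{-\tau}$, and has norm $1$ on each slice. At $\delta=0$, $W=\Lambda$ and $\phi=\phi_0$. Moreover,*
$$(H_\perp-W)\phi=O(\delta^\infty)\quad\text{with all derivatives}.$$
*Let $\Pi$ be the orthogonal projection onto $\phi$ on each slice. For $u\in H^1_0$ of the cell, and for $f=f(Y)$,*
$$\langle Hu,u\rangle\ge\langle Wu,u\rangle+c\|u-\Pi u\|^2+\varepsilon^2\|Du\|^2-O(\delta^\infty)\|u\|^2,\tag{6.1}$$
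$$\langle Hf\phi,f\phi\rangle\le\int(W+C\varepsilon^2)f^2+C\varepsilon^2(f')^2\,dY.\tag{6.2}$$
*For type III, $W=\Lambda+O(\ell^2)$.*

*Proof.* The estimates in Lemma 4.2 are locally uniform in $Y$. Differentiating the equations in $Y$ shows that $\phi_0$ is smooth in $Y$ with values in $\mathcal S$. It also shows that the inverse of $\Delta_X+Q-\Lambda$ on $\phi_0^\perp$ preserves this class.

Expand $H_\perp\sim\sum\delta^jH_j$, and seek $\phi\sim\sum\delta^j\phi_j$ and $W\sim\sum\delta^jW_j$, with $\phi_j\perp\phi_0$ for $j\geq1$. At order $j$ the equation is
$$(H_0-\Lambda)\phi_j=W_j\phi_0+(\text{known terms}).$$
It determines $W_j$ and $\phi_j$ uniquely. In particular, they are globally defined along a circle. Sum both series by Borel's lemma, cut $\phi$ off radially at $|X|\asymp\ell^{-\tau}$, and normalize.

By the choice of $\tau$, the second Dirichlet eigenvalue of $H_\perp$ on a slice is at least $\mu_2(H_0)-o(1)\ge W+2c$, uniformly in $Y$. Hence the first eigenvalue is $W+O(\delta^\infty)$, with eigenfunction $\phi+O(\delta^\infty)$. Together with (5.3), this proves (6.1). Inequality (6.2) follows directly from (5.3).

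For type III, take $\delta=\ell$. The coefficients of $H_\perp$ are invariant under $(X,\ell)\mapsto(-X,-\ell)$, because $\kappa$ is even. Thus $H_1$ reverses parity in $X$, while $\phi_0$ is even. It follows that $W_1=\langle H_1\phi_0,\phi_0\rangle=0$. ∎

## 7. Analysis along the slow direction

A *stage* consists of an interval or circle $I$ of values of $Y$, together with a representation
$$Y=Y_c(\delta)+LT,\qquad W=W_c(\delta)+\gamma\,U(T,\delta).\tag{7.1}$$
Here $Y_c$ and $W_c$ are smooth, $L$ and $\gamma$ are nonnegative integer powers of $\delta$, and $U$ is tempered. Write $U_0=U(\cdot,0)$.

The *tube* of a stage is the part of the cell lying over $I$. Its effective semiclassical parameter $\eta$ is defined by
$$\eta^2=\frac{\varepsilon^2}{\gamma L^2}.$$

**Proposition 7.1.** *Modulo $O(\ell^\infty)$, the eigenvalues of a cell of type II or III are those of a finite disjoint union of tubes. Each tube has $\eta=1$ and $\gamma\to0$, and is of one of two kinds.*

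- (i) *$L\to0$, and $I$ contains $\{|T|<c\delta^{-\beta}\}$ for some $\beta>0$. The function $U_0$ is a polynomial of degree $2n\ge2$, and $U\ge cT^{2n}-C$ on $I$.*
- (ii) *$I$ is a circle and $T=Y$.*

*Proof.* If $\Lambda$ is constant, the cell has type III by Lemma 5.1, and $\varepsilon=\ell$. Proposition 6.1 gives $W=\Lambda+\varepsilon^2U$ with $U$ smooth. This is case (ii).

Otherwise, start with $T=Y$, $U=W$ and $L=\gamma=1$. This stage has three properties.

- The parameter $\eta$ is a positive power of $\delta$.
- The function $U_0$ has finitely many absolute minima, each interior and of finite order.
- Outside any neighborhood of these minima, $U\ge\min U_0+c$ on $I$ for some $c>0$ and all small $\delta$.

We show how to refine any stage with these properties.

*Separating the minima.* Apply (6.2) to $k$ fixed functions of $T$ with disjoint supports near a minimum. The $k$th eigenvalue of the tube is at most $W_c+\gamma(\min U_0+c/2)$ for small $\delta$.

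By (6.1), $H\ge W_c+\gamma(\min U_0+c)-O(\delta^\infty)$ away from the minima. A fixed interval in $T$ has length $w\asymp\ell^\sigma L$ in $\Sigma$, so $\ell^2/(\gamma w^2)\asymp\eta^2$. Lemma 4.3 therefore lets us replace $I$ by small fixed intervals $|T-T_0|<r_0$ around the minima $T_0$.

*Rescaling a minimum.* Let $2n$ be the order of $U_0-U_0(T_0)$ at $T_0$. By the implicit function theorem, there is a smooth $T_c(\delta)$ with $T_c(0)=T_0$ and $\partial_T^{2n-1}U(T_c,\delta)=0$. Write
$$U(T_c+t,\delta)=\sum_{j=0}^{2n}b_j(\delta)t^j+t^{2n+1}\mathcal R(t,\delta),$$
with $\mathcal R$ smooth. Then $b_{2n}(0)>0$ and $b_{2n-1}\equiv0$, while $b_j(0)=0$ for $1\le j\le2n-2$. With $\operatorname{ord}$ denoting order of vanishing in $\delta$, put
$$\beta=\min\Big\{\frac{\operatorname{ord}\eta^2}{2n+2},\ \min_{1\le j\le2n-2}\frac{\operatorname{ord}b_j}{2n-j}\Big\}.$$
This is a positive rational number. After taking a root of $\delta$, it is an integer.

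Set $t=\delta^\beta T'$ and $U=b_0+\delta^{2n\beta}U'$. Then
$$U'=\sum_{j=1}^{2n}\delta^{-(2n-j)\beta}b_j(\delta)\,T'^j+\delta^\beta T'^{2n+1}\mathcal R(\delta^\beta T',\delta).$$
This function is tempered. For $r_0$ small it satisfies $U'\ge cT'^{2n}-C$ on the interval. We obtain a new stage with
$$L'=L\delta^\beta,\qquad\gamma'=\gamma\delta^{2n\beta},\qquad\eta'^2=\eta^2\delta^{-(2n+2)\beta}.$$

If $\eta'=1$, we are in case (i). This always happens when $n=1$.

Otherwise $\eta'$ is a positive power of $\delta$, and $\beta$ is attained by some $b_j$. Then $U_0'$ has degree $2n$, has no term of degree $2n-1$, and has a nonzero term of degree between $1$ and $2n-2$. So it is not of the form $a(T'-T_1)^{2n}+b$. All its minima therefore have order less than $2n$.

The new stage again has the three properties above. The order drops at each refinement, so the process terminates. ∎

## 8. Quasimodes at the last scale

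We now verify the hypotheses of Lemma 4.5. We use the word *well* for a cell of type I or a tube from Proposition 7.1.

### 8.1. Cells of type I

Take $K=H$ and $K_0=\Delta_X+V_p$. By the choice of $\tau$, we have $K\ge(1-o(1))K_0-o(1)$ on the cell, and the density is $1+o(1)$. This gives (L).

For (Q), start with an orthonormal basis $u$ of $\ker(K_0-\mu)$ and with $\mathsf M=\mu I$. Lemma 4.2 lets us remove the error in $Ku=u\mathsf M$ one order at a time. We correct $u$ to remove the component in $(K_0-\mu)\mathcal S$, and we correct $\mathsf M$ to remove the component in the kernel. Sum by Borel's lemma and cut off inside the cell.

### 8.2. Tubes

Use the coordinates $(X,T)$ and the measure $\rho\,dX\,dT$. Since $\eta=1$, equations (5.3) and (7.1) give
$$K:=\gamma^{-1}(H-W_c)=\gamma^{-1}A+B,\qquad A=H_\perp-W,\quad B=U+(LD)^*(LD).$$
The coefficients of $A$ and $B$ are tempered in $(X,T)$. At $\delta=0$ these operators are
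$$A_0=\Delta_X+Q-\Lambda,\qquad B_0=-\partial_T^2+U_0.$$
Here $Q$, $\Lambda$ and $\phi_0$ are evaluated at $Y=Y_c(0)$ in case (i), and at $Y=T$ in case (ii). Define
$$K_0f=\int B_0(f\phi_0)\,\phi_0\,dX=-f''+\big(U_0+\|\partial_T\phi_0\|_{L^2_X}^2\big)f.$$
This is a polynomial Schrödinger operator on $\mathbb R$, or a smooth one on a circle. In both cases it has discrete spectrum and satisfies the Fredholm alternative on $\mathcal S$, which on a circle means $C^\infty$.

**Proposition 8.1.** *The operators $K$ and $K_0$ satisfy (L) and (Q).*

*Proof of (L).* Suppose that $\mu_k(K)\to\mu<\infty$ along a sequence $\delta\to0$. Let $u_1,\dots,u_k$ be orthonormal eigenfunctions, extended by zero. By (6.1), every normalized linear combination $u$ of them satisfies
$$c\gamma^{-1}\|u-\Pi u\|^2+\langle Uu,u\rangle+\|LDu\|^2\le\mu+o(1).\tag{8.1}$$
Also $\langle H_\perp u,u\rangle\le\langle Hu,u\rangle=O(1)$. This bounds $\|\nabla_Xu\|$ and $\||X|^{\kappa/2}u\|$.

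Uniformly on the tube, $LD=(1+o(1))\partial_T+o(1)\partial_X$. Hence (8.1) bounds $\|\partial_Tu\|$, and in case (i) it also bounds $\|Tu\|$. Along a subsequence, the $u_i$ therefore converge strongly in $L^2$ and weakly in $H^1$.

Since $\gamma\to0$, the limits have the form $f_i(T)\phi_0$, with the $f_i$ orthonormal. Apply weak lower semicontinuity and Fatou's lemma to (8.1). This gives $\langle K_0f,f\rangle\le\mu\|f\|^2$ on the span of the $f_i$. Thus $\mu_k(K_0)\le\mu$.

*Proof of (Q).* We work with formal power series in $\delta$ whose coefficients are Schwartz functions of $(X,T)$. In case (ii), this means smooth functions on the normal bundle that decrease rapidly along the fibers.

Let $\mu$ be an eigenvalue of $K_0$. For $f=f(T)$, we have $A(f\phi)=0$ as a formal series. So for Schwartz $f$ and $v$,
$$(K-\mu)(f\phi+\gamma v)=(B_0-\mu)(f\phi_0)+A_0v+O(\delta).\tag{8.2}$$

We claim that, for every Schwartz $F$, there are $f$, $v$ and $e\in\ker(K_0-\mu)$ with
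$$(B_0-\mu)(f\phi_0)+A_0v=F+e\phi_0.\tag{8.3}$$
Pairing with $\phi_0$ on each slice gives $(K_0-\mu)f=\int F\phi_0\,dX+e$. The Fredholm alternative provides $f$ and $e$. What remains of (8.3) is orthogonal to $\phi_0$ on each slice, so we can invert $A_0$ to find $v$.

Let $e_1,\dots,e_m$ be an orthonormal basis of $\ker(K_0-\mu)$. Each $(B_0-\mu)(e_i\phi_0)$ is orthogonal to $\phi_0$ on every slice. So there is $v_i$ such that $u_i=e_i\phi+\gamma v_i$ satisfies $(K-\mu)u_i=O(\delta)$. Start with these functions and $\mathsf M=\mu I$.

Suppose inductively that $Ku-u\mathsf M=-\delta^jF+O(\delta^{j+1})$, with $j\geq1$. Solve (8.3) for each entry of $F$. Add $\delta^j(f\phi+\gamma v)$ to the corresponding entry of $u$. Add $\delta^j$ times the coordinates of $e$ to the corresponding column of $\mathsf M$. By (8.2), the error becomes $O(\delta^{j+1})$.

Finally, sum the series by Borel's lemma and cut off inside the tube. The cutoff varies only where $|X|$ or $|T|$ is at least a constant times a negative power of $\delta$. It therefore contributes $O(\delta^\infty)$. The Gram matrix has a power series expansion beginning with $I$. ∎

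## 9. Main proof

We can now prove Theorem 4. There are finitely many wells, and they do not depend on $k$. Choose one root $\delta$ of $\ell$ that serves for all of them.

By §8 and Lemma 4.5, every eigenvalue of every well has an asymptotic power series in $\delta$. By Propositions 5.2 and 7.1, the $\mu_k(\Sigma)$ agree modulo $O(\delta^\infty)$ with these eigenvalues arranged in increasing order.

For each $k$, only finitely many series are involved. Two distinct series are strictly ordered for small $\delta$, while functions with the same series differ by $O(\delta^\infty)$. So $\mu_k(\Sigma)$ has an expansion. Its leading coefficient is positive by (5.1). Since $\lambda_k=\ell^\kappa\mu_k(\Sigma)$, this proves part 1.

Each series occurs only finitely often, because each $K_0$ has eigenvalues of finite multiplicity. So there are $k'\ge k$ and $N$ with $\lambda_{k'+1}-\lambda_{k'}\ge h^N$. The $k'$ lowest quasimodes are orthonormal modulo $O(h^\infty)$. By the gap, they lie within $O(h^\infty)$ of the span of the first $k'$ eigenfunctions. The two spans have the same dimension, which proves part 2.

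Under the hypothesis of part 3, $\lambda_k(h)$ is separated from the other eigenvalues by a power of $h$. Since $h^2\Delta\le P_h$, it continues to a bounded holomorphic function on a disc around $h$ of radius $h^{N'}$, for some $N'$. Each of its derivatives is therefore bounded by a power of $1/h$.

Subtract a Borel sum of its series. The difference is $O(h^\infty)$, and its derivatives are polynomially bounded. By the Landau–Kolmogorov interpolation inequality on $[h,2h]$, all its derivatives are $O(h^\infty)$. This proves part 3. ∎

## 10. Examples with iterated logarithms

### 10.1. A one-dimensional operator

For $b\ge0$, put $a=b^{1/3}$ and $f(s)=s^3/3-a^2s$. Define
$$\mathcal H_b=-\partial_s^2+(s^2-a^2)^2-2s=(-\partial_s+f')(\partial_s+f').$$

**Lemma 10.1.** *We have $\mathcal H_b\ge ce^{-8b/3}$ for all $b\ge0$. For $b\ge1$ there is a normalized $\psi_b\in C_c^\infty(\mathbb R)$, smooth in $b$ and supported in $|s|\le3a$, with*
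$$\langle\mathcal H_b\psi_b,\psi_b\rangle\le Ce^{-8b/3+4a},\qquad\|s\partial_s\psi_b\|+\|b\partial_b\psi_b\|\le Cb.$$

*Proof.* For $u=e^{-f}\theta\in C_c^\infty$, we have $\langle\mathcal H_bu,u\rangle=\int e^{-2f}(\theta')^2$. Write $\theta(s)=\int_{-\infty}^s\theta'$ and apply Cauchy–Schwarz. This gives $\|u\|^2\le J\langle\mathcal H_bu,u\rangle$, where
$$J=\iint_{s'<s}e^{2f(s')-2f(s)}\,ds'\,ds=\sqrt\pi\int_0^\infty t^{-1/2}e^{4a^2t-4t^3/3}\,dt.$$
Here we set $t=(s-s')/2$ and evaluated the Gaussian integral in $(s+s')/2$. Since
$$4a^2t-\tfrac43t^3=\tfrac83b-\tfrac43(t-a)^2(t+2a)\le\tfrac83b-\tfrac43|t-a|^3,$$
we get $J\le Ce^{8b/3}$.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define $\psi_b$ by normalizing $e^{-f}\chi(s+a)\chi(2a+1-s)$.

Where the cutoffs vary, $f\ge\frac23b-a$. On $[a,a+1]$, they equal $1$ and $f\le-\frac23b+a+\frac13$. These two facts give the energy bound. The derivative bounds follow because $|s\partial_sf|+|b\partial_bf|\le Cb$ on the support. ∎

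For $t>0$ and $\zeta\ge0$, the substitution $x=(h/t)^{1/3}s$ gives the unitary equivalence
$$-h^2\partial_x^2+t^2(x^2-\zeta)^2-2htx\ \cong\ h^{4/3}t^{2/3}\,\mathcal H_b,\qquad b=t\zeta^{3/2}/h.\tag{10.1}$$

### 10.2. Proof of Theorem 2

Put $m=2^{n+2}$, and use variables $w,x_1,\dots,x_n,y_1,\dots,y_n$. Define monomials in $y$ by
$$\xi_0=1,\qquad t_j=\xi_{j-1}^{1/2},\qquad\xi_j=t_j\,y_j^{3m/2}\qquad(1\le j\le n).$$
All their exponents are multiples of $12$. With $\omega=1-2\sum_jt_jx_j$, set
$$V=\omega^2w^2+\sum_jt_j^2(x_j^2-y_j^m)^2+\xi_n^{5/3}+w^4+\sum_j(x_j^{8m}+y_j^{8m}).$$
This is a nonnegative polynomial. It vanishes only at $0$ and tends to infinity.

The lower bound below does not use the last sum, and omitting that sum can only improve the upper bound. For $n=1$, omitting it gives (1.2).

Put $b_j=\xi_j/h$, so that $b_0=1/h$. Put $\beta_j=\frac18\log_j(1/h)$.

*Lower bound.* We have $-h^2\partial_w^2+\omega^2w^2\ge h\omega$. Discard the kinetic energy in $y$, and apply (10.1) and Lemma 10.1 in each $x_j$. Since $h^{4/3}t_j^{2/3}=h^{5/3}b_{j-1}^{1/3}$, we obtain
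$$\lambda_1(h)\ge h+h^{5/3}\inf_y\Big(b_n^{5/3}+c\sum_{j=1}^nb_{j-1}^{1/3}e^{-8b_j/3}\Big).\tag{10.2}$$

Suppose the expression in parentheses is at most $\beta_n^{5/3}$. Then for each $j$ with $b_{j-1}>0$,
$$b_j\ge\tfrac18\log b_{j-1}-C\log\beta_n.$$
Starting from $b_0=1/h$, induction gives $b_j\ge(1-o(1))\beta_j$ for all $1\le j\le n$. So the infimum in (10.2) is at least $(1-o(1))\beta_n^{5/3}$.

*Upper bound.* Fix $\vartheta>0$. Solving successively for $y_1,\dots,y_n$, choose $y^*$ with positive entries at which $b_j=(1+2\vartheta)\beta_j$ for every $j$. The $b_j$ are monomials in $y$. So there is $\vartheta'>0$, independent of $h$, such that
$$(1+\vartheta)\beta_j\le b_j\le(1+3\vartheta)\beta_j\quad\text{on the box }|y_i/y_i^*-1|\le\vartheta'.$$
On this box $y_j^{3m/2}=h^{1/2}b_jb_{j-1}^{-1/2}$. Hence $h^{2/(3m)}\le y_j\le h^{1/(4m)}$ for small $h$.

Let $\Psi_j(x_j;y)$ be the normalized function corresponding to $\psi_{b_j}$ under (10.1), with $t=t_j$ and $\zeta=y_j^m$. It is supported in $|x_j|\le3y_j^{m/2}$. Let $\chi(y)$ be a fixed bump function, rescaled to the box and normalized. Take
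$$u=\chi(y)\,\Big(\frac{\omega}{\pi h}\Big)^{1/4}e^{-\omega w^2/2h}\prod_j\Psi_j(x_j;y).$$
On its support, $\omega=1+o(1)$ and $\nabla\omega=O(1)$.

The Gaussian is normalized in $w$ for each $(x,y)$, and so is each $\Psi_j$ in $x_j$ for each $y$. Cross terms in the kinetic energy therefore vanish. The remaining contributions are as follows.

- The terms $-h^2\partial_w^2+\omega^2w^2$ give exactly $h\omega$.
- Derivatives of the Gaussian in $(x,y)$, the term $w^4$, and the last sum in $V$ give $O(h^2)$.
- Derivatives of $\chi$ and the $\Psi_j$ in $y$ give $O(h^{2-4/(3m)}\log^2h)$, by Lemma 10.1. This is $o(h^{5/3})$, since $m\ge8$.

Using (10.1) again,
$$\langle P_hu,u\rangle\le h+h^{5/3}\sup_{\rm box}\Big(b_n^{5/3}+C\sum_jb_{j-1}^{1/3}e^{-8b_j/3+4b_j^{1/3}}\Big)+o(h^{5/3}).$$
On the box, $b_{j-1}^{1/3}\le Ce^{8\beta_j/3}$ and $b_j\ge(1+\vartheta)\beta_j$. So every term of the sum tends to $0$. Thus
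$$\lambda_1(h)\le h+\big((1+3\vartheta)^{5/3}+o(1)\big)(h\beta_n)^{5/3}.$$
Letting $\vartheta\to0$ proves (1.1). ∎

## 11. The inhomogeneous equation

We now prove Theorem 3. Hypothesis (H) plays no role here.

### 11.1. The compactification

Let $V_j(x)$ be the term of degree $j$ in the Taylor series of $V\circ\exp_x$. With $N=(\kappa+2)!$, define $r(x,h)>0$ by
$$r^{-2N}=\sum_{j=0}^\kappa\big(h^{-2}|V_j(x)|\big)^{2N/(j+2)}.\tag{11.1}$$
Then $r\le C\ell$. The function $F=(h/r)^{2N}$ extends analytically to $\Sigma\times\mathbb R$, and it is positive for $h\ne0$.

We use resolution of singularities [Hi, BM] in the following form. After finitely many blow-ups with smooth centers lying over $\{h=0\}$, the function $hF$ is locally a monomial times a unit, and its zero set is a simple normal crossings divisor.

Cut along this divisor, keep the part over $0\le h\le1$, and adjoin the $2N$th roots of the boundary-defining-functions. Call the result $M$. On $M$, both $h$ and $r$ are monomials times positive smooth functions.

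A bounded quotient of a smooth function by a monomial is smooth. Therefore
$$h^{-2}r^{j+2}V_j\ \ (j\le\kappa)\qquad\text{and}\qquad h^{-2}r^{\kappa+3}\tag{11.2}$$
are smooth on $M$.

### 11.2. The rescaled family

It suffices to work near a point of $M$ over $h=0$, using a local orthonormal frame. For $\mathsf m\in M$ lying over $(x,h)$, use the coordinates $z\mapsto\exp_x(rz)$. Then
$$h^{-2}r^2P_h=\Delta_{g_{\mathsf m}}+v_{\mathsf m},\qquad v_{\mathsf m}(z)=h^{-2}r^2V(\exp_xrz).$$

Choose cutoffs $\chi_0,\chi_1,\chi_2$ with values in $[0,1]$, supported within the injectivity radius. Take $\chi_0=1$ near $0$, and each later cutoff equal to $1$ near the support of the previous one. Evaluate them at $rz$, and define on $\mathbb R^d$
$$\mathcal L_{\mathsf m}=\Delta_{\chi_2g_{\mathsf m}+(1-\chi_2)g_{\rm eucl}}+\chi_2v_{\mathsf m}+1-\chi_1 .$$
By Taylor's formula and (11.2), the coefficients are smooth in $(\mathsf m,z)$, up to the boundary of $M$. All their derivatives grow at most polynomially in $z$.

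**Lemma 11.1.** *Put $\theta=\kappa/(\kappa+2)$. For small $h$, we have $\mathcal L_{\mathsf m}\ge c\langle z\rangle^{-2\theta}$.*

*Proof.* By continuity we may assume $h>0$. Since $\theta<1$, we can cover $\mathbb R^d$ with bounded overlap by cubes of center $z_0$ and side $s=\langle z_0\rangle^\theta$. On cubes missing the support of $\chi_1$, the potential is at least $1$.

On any other cube, $r\langle z_0\rangle\le C$. Hence $rs=O(r^{1-\theta})$, and $\chi_2=1$ on the cube. Write $v=v_{\mathsf m}$. Because $V$ vanishes nowhere to order above $\kappa$, for $0<t\le C$ we have
$$\sum_{|\alpha|\le\kappa}(t/r)^{|\alpha|}|\partial^\alpha v(z_0)|\ge ch^{-2}r^2t^\kappa,\qquad|\nabla^{\kappa+1}v|\le Ch^{-2}r^{\kappa+3}.\tag{11.3}$$
Taking $t=rs$ verifies the remainder hypothesis of Lemma 4.1.

By (11.1), the $\kappa$-jet of $v$ at $0$ has size comparable to $1$. Expand it from $z_0$, and absorb the Taylor remainder using (11.3) with $t=r\langle z_0\rangle$. This gives
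$$\sum_{|\alpha|\le\kappa}\langle z_0\rangle^{|\alpha|}|\partial^\alpha v(z_0)|\ge c.$$
Since $s^{|\alpha|+2}\ge\langle z_0\rangle^{|\alpha|}$ for $|\alpha|\le\kappa$, the other hypothesis of Lemma 4.1 holds too. Summing over the cubes proves the lemma. ∎

### 11.3. Proof of Theorem 3

Given $\Phi\in\mathcal S$, Lemma 11.1 and the Riesz representation theorem give a solution of $\mathcal L_{\mathsf m}u=\Phi$ with $\langle z\rangle^{-\theta}u\in L^2$. Apply the identity (4.1) to $\mathcal L_{\mathsf m}$, with $\omega=\min(\langle z\rangle,R)^{N'}$.

We have $|\nabla\omega|\le C_{N'}\langle z\rangle^{-1}\omega$ and $\theta<1$. So Lemma 11.1 absorbs the gradient term outside a fixed ball. Together with interior elliptic estimates, this shows that $\mathcal L_{\mathsf m}$ is an isomorphism of $\mathcal S$, with locally uniform bounds. By the resolvent identity, its inverse preserves smooth $\mathcal S$-valued functions of $\mathsf m$.

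The standard elliptic parametrix gives distributions $E_{\mathsf m}$, supported in the unit ball, with $\mathcal L_{\mathsf m}E_{\mathsf m}-\delta_0\in C_c^\infty$. Both depend smoothly on $\mathsf m$. Put
$$G_{\mathsf m}=E_{\mathsf m}-\mathcal L_{\mathsf m}^{-1}(\mathcal L_{\mathsf m}E_{\mathsf m}-\delta_0).$$
Then $\mathcal L_{\mathsf m}G_{\mathsf m}=\delta_0$. Outside the unit ball, $G_{\mathsf m}$ is Schwartz, smoothly in $\mathsf m$.

Now let $u=P_h^{-1}f$, and let tildes denote pullback by $z\mapsto\exp_x(rz)$. Pairing $G_{\mathsf m}$ with $\mathcal L_{\mathsf m}(\chi_0\tilde u)$ gives
$$u(x,h)=h^{-2}r^2\langle G_{\mathsf m},\chi_0\tilde f\rangle+\langle G_{\mathsf m},[\mathcal L_{\mathsf m},\chi_0]\tilde u\rangle.$$
The first term lies in $h^{-2}r^2C^\infty(M)$.

The second term involves only $|z|\ge c/r\ge c/\ell$. There, $G_{\mathsf m}$ and all its derivatives are $O(h^\infty)$. Since $P_h\ge h^2(\Delta+V)\ge ch^2$, elliptic regularity bounds every derivative of $u$ in $(x,h)$ by a power of $1/h$.

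The second term is therefore $O(h^\infty)$ with all its derivatives on $M$. So it too lies in $h^{-2}r^2C^\infty(M)$. ∎
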